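# Koszulity of the terminal permutad and the terminal Per-operad by one change of basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Markl proved that the terminal permutad is Koszul, with the cellular chains of the permutohedra as its minimal model, and that the terminal Per-operad is Koszul. We deduce both theorems from one elementary lemma, proved by a triangular change of basis. The lemma holds whatever the signs in the differential are, so these signs never have to be computed. The Koszulity of the associative operad is not assumed.

## 1. The theorems, earlier proofs, and what is new

Let $\Bbbk$ be a commutative ring. The terminal permutad $\mathit{perAs}$ and the terminal Per-operad $1_{\rm Per}$ have all components equal to $\Bbbk$, and all compositions given by multiplication. The other definitions are recalled in §3.

**Theorem A.** *The permutad $\mathit{perAs}$ is binary quadratic and Koszul. The cellular chain complexes of the permutohedra form its minimal model.*

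**Theorem B.** *The Per-operad $1_{\rm Per}$ is binary quadratic and Koszul.*

These are the main theorems of Markl [M], who works over a field of characteristic zero.

**Earlier proofs.** Loday and Ronco [LR, §5] constructed the permutohedral model. For Theorem A, Markl computes the signed cobar differential, matches it with their boundary formula, and uses the contractibility of the permutohedra. For Theorem B, he proves a transfer theorem along an operadic opfibration and then quotes the Koszulity of the associative operad [GK].

The underlying acyclicity statements also have algebraic proofs.

- Quadratic Gröbner bases reduce them to a short check. The work then lies in the general criterion, which needs the monomial case and a filtration or perturbation argument. See [DK] and [LV, Ch. 8].
- Kaufmann and Ward [KW] prove the acyclicity of the permutohedral complex by induction and a spectral sequence, whose first page they identify with the chains of a simplex. They extend this argument to all cubical Feynman categories.
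- Rost [R] constructs the associahedral chain complex algebraically and proves its acyclicity with a homotopy.

**What is new.** The contribution is a proof of both theorems in which all the acyclicity comes from the two-term identity (1) below. That identity splits the complex of size $n$ into the complex of size $n-1$ and copies of $\Bbbk\xrightarrow{\,1\,}\Bbbk$. It is insensitive to signs, so it applies directly to both cobar complexes and to the cellular chains.

This removes the sign comparison, the transfer theorem and the quoted Koszulity theorem from [M]. No spectral sequence, Koszulity criterion or homotopy formula takes their place. Geometry appears only in the assertion that mentions the permutohedron.

The pairings used in the lemma have antecedents, and I claim no priority for them. Merging a singleton into the next block is familiar from discrete Morse theory on ordered partitions [NPZ]. In lowest degree the tree pairing is the reassociation in Mac Lane's coherence argument [ML], and Rost's notes also use a decomposition into paths. Cancelling pairs of basis elements is the idea behind algebraic Morse theory [S]. No result of these works is used below.

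## 2. The lemma

A **word** of size $n$ is an ordered partition $B_1|\cdots|B_m$ of $\{1,\dots,n\}$ into nonempty blocks. Its degree is $n-m$. To **split** a word is to replace one block $B$ by $I|J$, where $B=I\sqcup J$ and $I,J\neq\emptyset$.

A **tree** is either a leaf $\bullet$ or a list $(T_1,\dots,T_r)$ of $r\ge2$ trees. The lists occurring in a tree are its vertices, and the outermost list is its root. Its size is its number of leaves, and its degree is the sum of $r-2$ over its vertices. To **split** a tree is to put brackets around at least two, but not all, consecutive entries of one of its lists.

Write $b_n$ for the word $1|2|\cdots|n$, or for the tree defined by $b_1=\bullet$ and $b_n=(b_{n-1},\bullet)$. It has degree $0$.

A **splitting complex** of size $n$ is a chain complex whose basis consists of all words of size $n$, or of all trees of size $n$, and whose differential has the form
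$$
dx=\sum_{y\text{ a splitting of }x}\pm\,y .
$$
The signs are arbitrary, subject to $d^2=0$.

**Lemma.** *The homology of a splitting complex $C$ of size $n$ is free of rank one, generated by $b_n$.*

*Proof.* For $n=1$ we have $C=\Bbbk b_1$. Let $n\ge2$.

Call a word *thin* if $\{n\}$ is a block. Its *height* is then the number of blocks after $\{n\}$. Call a tree *thin* if it has the form $(T_1,T_2)$. Its *height* is then the size of $T_2$ minus one. Call all other basis elements *thick*.

The thin elements of height zero are those of the form $x|n$, or $(x,\bullet)$. Splitting one of them amounts to splitting $x$. They therefore span a subcomplex $C'$, which is a splitting complex of size $n-1$ with $b_n$ in the role of $b_{n-1}$.

A thick element $w$ has exactly two thin splittings, $w'$ and $w''$:
$$
\begin{array}{c|c|c}
 & \text{words }(B\ne\emptyset) & \text{trees }(r\ge3)\\ \hline
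w & \cdots|\,B\sqcup\{n\}\,|\cdots & (T_1,\dots,T_r)\\
w' & \cdots|\,n\,|\,B\,|\cdots & (T_1,(T_2,\dots,T_r))\\
w'' & \cdots|\,B\,|\,n\,|\cdots & ((T_1,\dots,T_{r-1}),T_r)
\end{array}
$$
Indeed, a thin splitting must detach $n$ from its block, or bracket all but one of the entries of the root. Hence
$$
dw=\pm\,w'\pm w''+(\text{thick terms}).\tag{1}
$$

The table shows that $w\mapsto w'$ is a bijection from the thick elements to the thin elements of positive height, and that $w''$ has smaller height than $w'$. Order the basis with the thick elements first, followed by the thin ones in order of height. By (1), replacing every $w'$ by $dw$ is a triangular change of basis with diagonal entries $\pm1$. Since $d^2=0$, the new basis gives a direct sum of complexes
$$
C=C'\oplus\bigoplus_{w\text{ thick}}\big(\Bbbk\,w\xrightarrow{\ \cong\ }\Bbbk\,dw\big).
$$
Thus $H(C)=H(C')$, and induction finishes the proof. ∎

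## 3. Definitions

We use the definitions of [M], writing a surjection as the word of its fibres. Modules are graded and the Koszul sign rule applies. The symbols $\uparrow$ and $\downarrow$ raise and lower degrees by one. As in [M], linear duals keep their degrees. We only dualize finitely generated free modules.

**Permutads.** A permutad is a family $P(n)$, $n\ge1$, with a product
$$
P(|I|)\otimes P(|J|)\longrightarrow P(n)
$$
for each word $I|J$ of size $n$. The two ways of multiplying along any word $I|J|K$ must agree. Here and below, subsets are relabelled in increasing order when necessary. The free permutad on a family $V$ is
$$
F(V)(n)=\bigoplus_{B_1|\cdots|B_m\text{ of size }n}V(|B_1|)\otimes\cdots\otimes V(|B_m|),\tag{2}
$$
with concatenation as its product.

**Per-operads.** The objects of Per are the words $\alpha$ of all sizes. Let $|\alpha|$ be the number of blocks. For an interval $J$ of consecutive blocks, let $\alpha/J$ be obtained by merging these blocks, and $\alpha_J$ by keeping only these blocks.

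A 1-connected Per-operad is a family $P(\alpha)$, equal to $\Bbbk\cdot\mathrm{unit}$ when $|\alpha|=1$, with compositions
$$
P(\alpha/J)\otimes P(\alpha_J)\longrightarrow P(\alpha).
$$
These satisfy the usual unit, sequential and parallel axioms for partial compositions. The free Per-operad on a family $V(\alpha)$, $|\alpha|\ge2$, is
$$
F(V)(\alpha)=\bigoplus_{T\text{ a tree of size }|\alpha|}\ \ \bigotimes_{v\text{ a vertex of }T}V(\alpha_v).\tag{3}
$$
Here the leaves of $T$ carry the blocks of $\alpha$ in order, and the $i$th block of $\alpha_v$ is the union of the blocks carried by the $i$th entry of $v$. Composition is grafting. The object is free for the usual reason: a decorated tree is evaluated in any Per-operad by contracting its internal edges, and the axioms say that the order of the contractions does not matter.

**Koszulity.** In either setting, let $F^2(V)$ be the part of $F(V)$ with two tensor factors. An object is *binary quadratic* if it has a presentation $P=F(E)/(R)$, where $E$ is concentrated in $n=1$ (respectively $|\alpha|=2$) and $R\subset F^2(E)$. Its Koszul dual is
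$$
P^!=F(\uparrow E^*)/(R^\perp),
$$
the annihilator being taken for the pairing that makes the monomial bases dual.

The cobar construction $\mathbb D(P^!)$ is the free object on $\downarrow(P^!)^*$, with units omitted. Its differential is the derivation given on generators by the transpose of composition in $P^!$, with the signs of the shifts. Associativity gives $d^2=0$.

The canonical map $\mathrm{can}:\mathbb D(P^!)\to P$ is the identity on the generators $E$ and is zero on the other generators. It is a chain map because the component in $F^2(E)$ of the differential of any generator lies in $R$. One calls $P$ *Koszul* if $\mathrm{can}$ is a quasi-isomorphism in every component.

A *minimal model* of $P$ is a quasi-isomorphism $M\to P$, where $M$ is free as a graded object and its differential sends generators to sums of products of at least two generators.

## 4. Proof of Koszulity

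We treat $P=\mathit{perAs}$ and $P=1_{\rm Per}$ together.

**The presentation.** Let $E$ be $\Bbbk$, in degree $0$, for $n=1$ (respectively for each $\alpha$ with $|\alpha|=2$). By (2) and (3), each component of $F(E)$ has as its basis the permutations, or the binary trees, of some size $s$. Each nonzero component of $F^2(E)$ has two basis elements:
$$
\lambda=1|2,\quad \rho=2|1,\qquad\text{or}\qquad
\lambda=((\bullet,\bullet),\bullet),\quad \rho=(\bullet,(\bullet,\bullet)).
$$
Let $R$ be spanned by the elements $\lambda-\rho$. Then $R^\perp$ is spanned by the elements $\lambda+\rho$.

Up to sign, either set of relations allows us to exchange adjacent letters, or to replace a subtree $(X,(Y,Z))$ by $((X,Y),Z)$. These moves turn every basis element into $b_s$. For a permutation, sort the letters. For a tree, reassociate at the root until the right branch is a leaf, and continue in the left branch. Hence $b_s$ spans the corresponding component of both $F(E)/(R)$ and $F(\uparrow E^*)/(R^\perp)$.

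The morphism $F(E)/(R)\to P$ that sends each generator to $1$ sends $b_s$ to $1$. It is therefore an isomorphism, and $P$ is binary quadratic.

**The dual.** Define an object $Q$ as follows.

- For permutads, take exterior variables $\theta_i$ of degree $1$. Let $\theta_I$ be their product over $i\in I$ in increasing order. Put $Q(n)=\Bbbk\,\theta_{\{1,\dots,n\}}$, and let the product of the basis elements along $I|J$ be $\theta_I\theta_J$.
- For Per-operads, let $L$ be $\Bbbk$ in degree $-1$. Put $Q(\alpha)=\mathrm{Hom}(L^{\otimes|\alpha|},L)$, with the usual composition of multilinear maps.

Every component of $Q$ is free of rank one, and every composite of basis elements is plus or minus a basis element. The basis elements of degree $1$ satisfy $\lambda+\rho=0$. In the first case this says $\theta_1\theta_2+\theta_2\theta_1=0$. In the second it says $\nu(\nu\otimes1)+\nu(1\otimes\nu)=0$ for the basis map $\nu:L\otimes L\to L$. This holds because in the second term the odd map $\nu$ passes one odd element.

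We obtain a morphism $P^!\to Q$ sending the spanning element $b_s$ of each component to a basis element, up to sign. Thus $P^!\cong Q$.

**The cobar complex.** It follows that $\mathbb D(P^!)$ has one generator of degree $n-1$ for each $n\ge1$, respectively one of degree $|\alpha|-2$ for each $\alpha$ with $|\alpha|\ge2$. By (2) and (3), its component at $n$ has the words of size $n$ as a basis, and its component at $\alpha$ has the trees of size $|\alpha|$ as a basis. The degrees are those of §2.

All structure constants of $Q$ are $\pm1$, so the differential of a generator is a signed sum of all its splittings. By the Leibniz rule, the same holds for every basis element. Each component of $\mathbb D(P^!)$ is therefore a splitting complex.

By the Lemma its homology is $\Bbbk b_s$, where $s=n$ or $s=|\alpha|$. Since $\mathrm{can}(b_s)=1$, the canonical map is a quasi-isomorphism. This proves Theorem B and the first sentence of Theorem A. ∎

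## 5. The permutohedra

The permutohedron $\Pi_n\subset\mathbb R^n$ is the convex hull of the permutations of $(1,\dots,n)$. It has dimension $n-1$. For a word $I|J$, define
$$
\Pi_{|I|}\times\Pi_{|J|}\longrightarrow\Pi_n
$$
by placing the first point in the coordinates $I$, and the second, with $|I|$ added to each entry, in the coordinates $J$. These affine embeddings are associative.

Consider a linear form $\sum a_ix_i$, and let $B_1,\dots,B_m$ be the level sets of $i\mapsto a_i$ in increasing order of value. By the rearrangement inequality, a vertex maximizes the form exactly when its smallest $|B_1|$ entries lie in the positions $B_1$, the next $|B_2|$ in the positions $B_2$, and so on.

The faces of $\Pi_n$ thus correspond bijectively to the words of size $n$. The face $B_1|\cdots|B_m$ is the image of $\Pi_{|B_1|}\times\cdots\times\Pi_{|B_m|}$ under the iterated product. Its dimension is $n-m$, and its facets are its splittings.

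Consequently the cellular chains $CC_*(\Pi_n)$ form a dg permutad. It is free on the top cells, since each cell is, up to orientation, a unique product of top cells. The boundary of a cell is a signed sum of its facets. So the differential is quadratic on generators, and each $CC_*(\Pi_n)$ is a splitting complex.

Sending every vertex to $1$ defines a morphism $CC_*(\Pi)\to\mathit{perAs}$. It is a quasi-isomorphism by the Lemma, or by convexity. Hence it is a minimal model, which completes the proof of Theorem A. ∎

**Uniqueness.** For completeness, here is the standard argument that justifies saying *the* minimal model. Let $\epsilon:M\to\mathit{perAs}$ be any minimal model, and let $e_1,e_2,\dots$ be the generators of $\mathbb D(\mathit{perAs}^!)$.

We construct a dg morphism $\varphi:\mathbb D(\mathit{perAs}^!)\to M$ with $\epsilon\varphi=\mathrm{can}$. Let $\varphi(e_1)$ be a cycle of degree $0$ lifting $1$. For $n\ge2$, the element $\varphi(de_n)$ is already defined and is a cycle killed by $\epsilon$. It is therefore the boundary of a chain of degree $n-1$, which we take as $\varphi(e_n)$. This chain is killed by $\epsilon$ for degree reasons. Since $\epsilon$ and $\mathrm{can}$ are quasi-isomorphisms, so is $\varphi$.

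Suppose $\varphi$ is bijective in the components below $n$. By freeness, its inverse there extends to an inverse between the subpermutads generated by these components. So $\varphi$ is bijective on the subcomplexes spanned by products in component $n$. By the five lemma, it is a quasi-isomorphism on the quotients by these subcomplexes. The quotients have zero differential by minimality, so $\varphi$ is bijective on them, and hence in component $n$.

By induction $\varphi$ is an isomorphism. In particular, $\mathbb D(\mathit{perAs}^!)\cong CC_*(\Pi)$ as dg permutads, again without any comparison of signs.
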